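\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Repair}{\textnormal{\textsc{Repair}}}
\DeclareMathOperator{\nnz}{\mathtt{nnz}}
\DeclareMathOperator{\rank}{\mathtt{rank}}
\DeclareMathOperator{\sd}{\mathtt{sd}}
\DeclareMathOperator{\df}{\mathtt{df}}
\DeclareMathOperator{\tail}{\mathtt{tail}}
\DeclareMathOperator{\head}{\mathtt{head}}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
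\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Input-Sparsity Time Regression for Every Convex Regularizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For ridge regression, sketching reduces the number of rows to about the
statistical dimension, in time nearly linear in the number $\nnz(A)$ of nonzero
entries of the input. We give such a reduction for every convex regularizer and
every convex constraint. For $A\in\R^{n\times d}$ and convex $f\ge0$, a
$(1+\eps)$-approximate minimizer of $\norm{Ax-b}^2+f(x)$ can be found in
$\tO((\nnz(A)+ds^2)\log(1/\eps))$ time, plus $O(s\log(1/\eps))$ calls to a solver
for instances with the same regularizer and $O(s)$ rows. Here $s$ is a
statistical dimension, defined by the Gaussian width of the near-optimal fits. It
is at most the rank, agrees up to a constant factor with the usual statistical
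dimension for ridge regression, and is controlled by the degrees of freedom of
the estimator. No invariance of $f$ is needed, and no incoherence or conditioning
of $A$. Sketching once with a standard sparse embedding cannot achieve this: it
can need $\Omega(n)$ rows when $s$ is polylogarithmic. We prove, however, that on
any set of small Gaussian width, a sparse embedding can collapse only vectors
that are nearly sparse. Our algorithm recovers those vectors from a second
sketch, and uses them to repair the first.
\end{abstract}

\section{Introduction}

A regularizer limits the number of parameters that a model effectively fits, and
one would like the cost of fitting to depend on that smaller number. Avron,
Clarkson and Woodruff~\cite{ACW} showed that for ridge regression it does. In
input-sparsity time, that is, with leading cost proportional to $\nnz(A)$, they
reduce the problem to one with $\tO(\sd_\lambda(A)/\eps)$ rows. Here
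$\sd_\lambda(A)=\sum_i\sigma_i^2/(\sigma_i^2+\lambda)$ is the statistical
dimension, and the $\sigma_i$ are the singular values of $A$. They also treat
more general regularizers, under orthogonal invariance conditions, but for these
the size of the reduced regression problem is polynomial in the rank.

Much of regularized regression lies outside the ridge case: the Lasso, the
elastic net, group and total variation penalties, nuclear norm penalties, and
shape constraints. For such problems, sketches whose size reflects the
regularization have required dense or Fourier-type transforms, or have had a cost
per nonzero entry that depends on the coherence of the input. In this paper we
obtain both input-sparsity time and a number of rows proportional to the
statistical dimension, assuming only convexity.

\subsection{Results}

Let $A\in\R^{n\times d}$ and $b\in\R^n$, and let $f:\R^d\to[0,\infty]$ be convex.
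Infinite values of $f$ express constraints. We consider
\begin{equation}\label{eq:main}
\Delta_*\equiv\min_{x\in\R^d}F(x),\qquad F(x)\equiv\norm{Ax-b}^2+f(x),
\end{equation}
and assume that $\Delta_*$ is positive, finite, and attained at some $x^*$. The
\emph{Gaussian width} of $\cT\subset\R^n$ is
$w(\cT)\equiv\E\sup_{y\in\cT}\ip{g}{y}$, for a standard Gaussian vector $g$.

\begin{definition}[Statistical Dimension]\label{def:sd}
For $\eta>0$ and $\eps\in(0,1/2]$, let
\[
L(\eta)\equiv\{A(x-x^*):F(x)\le\Delta_*+\eta\},\qquad
\sd_f(\eta)\equiv\frac{w(L(\eta))^2}{\eta}.
\]
The \emph{statistical dimension} of \eqref{eq:main} at accuracy $\eps$ is
\[
s_\eps\equiv\max\Big\{1,\ \sup_{\eps\Delta_*\le\eta\le\Delta_*}\sd_f(\eta)\Big\}.
\]
\end{definition}

Localized widths of this kind are standard in the statistical analysis of least
squares; see Chatterjee~\cite{Cha}. In \S\ref{sec:sd} we check that
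$\sd_f(\eta)$ is at most $\rank(A)$, is $\Theta(\sd_\lambda(A))$ for ridge
regression, and is at most $\sd_\lambda(A)$ for ridge plus any convex function.
For a constraint, it is at most the statistical dimension, in the sense of
Amelunxen \emph{et al.}~\cite{ALMT}, of the image of the tangent cone. In general
it is controlled by the degrees of freedom of the fit at a suitable noise level.

\subsubsection{Regression with General Regularization}

As in \cite{ACW}, a general regularizer is accessed through a solver for small
instances.

\begin{theorem}[Short form of Thm.~\ref{thm:main}]\label{thm:intro}
Given $s\ge s_\eps$, with probability at least $0.99$ one can find $\tilde x$
with $F(\tilde x)\le(1+\eps)\Delta_*$, using
\[
\tO\big((\nnz(A)+ds^2)\log(1/\eps)\big)
\]
time and $O(s\log(1/\eps))$ calls to a solver. Each call asks for a
$(1+\Theta(\eps))$-approximate minimizer of $\norm{Bx-c}^2+f(x)$, where $B$ has
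$O(s)$ rows.
\end{theorem}

The small instances have duals with only $O(s)$ variables; for the Lasso, the
dual is a quadratic program with $2d$ linear constraints. The bound $s$ need not
be supplied: in \S\ref{sec:unknown} we find a suitable value at the cost of
replacing $\log(1/\eps)$ by $\log(s_\eps/\eps)$.

Earlier approaches are of three kinds. Pilanci and Wainwright~\cite{PW15,PW16}
showed that squared Gaussian width governs the sketch size for constrained least
squares, and introduced the iterative Hessian sketch, on which our outer loop is
modeled. Their sketches are subgaussian, costing $O(s\nnz(A))$, or based on the
Hadamard transform, costing $\tO(nd)$. Sparse subspace
embeddings~\cite{CW,NN13a} cost $\tO(\nnz(A))$ and have been used with general
constraints and regularizers~\cite{CD,YL}, but a subspace embedding has at least
$\rank(A)$ rows. This remains so for the optimal construction recently analyzed
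in~\cite{Hei}. Bourgain, Dirksen and Nelson~\cite{BDN} analyze sparse sketches on
general sets, with a column sparsity that depends on the position of the set
relative to the coordinate axes. For the Lasso with a $k$-sparse solution and
restricted singular value $\phi$, they use about $k\max_{ij}A_{ij}^2/\phi^2$
nonzeros per column. Corollary~\ref{cor:lasso} removes this factor from the
coefficient of $\nnz(A)$.

For a comparison, take $n=d$, $\nnz(A)=d^{1.5}$, $s=d^{0.2}$, and $A$ of full
rank. Forming the small instances costs $d^{1.7}$ with subgaussian sketches,
$\tO(d^2)$ with Hadamard sketches, and $\tO(d^{1.5})$ here, while a subspace
embedding gives no reduction. To our knowledge, Theorem~\ref{thm:intro} is the
first reduction for general convex $f$ with cost $\tO(\nnz(A)+d\poly(s))$ and
$\poly(s)$ rows.

The generality has a price. We need random access to the rows of $A$, and $O(s)$
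solver calls where a dense sketch needs one. For ridge regression itself,
specialized methods remain preferable. Our constants are large, and we have not
tried to reduce them.

\subsubsection{Sparse Embeddings of General Sets}

Sparse matrices do not preserve the norms on all sets of small width. A
restricted isometry of order $k$ with the optimal number of rows needs
$\Omega(k)$ nonzeros in some column, unless $k$ is close to $n$~\cite{NN13b}.
Theorem~\ref{thm:fail} shows that the difficulty is real for regression: with
polylogarithmically many nonzeros per column, the standard sparse embedding can
need $\Omega(n)$ rows on an instance of polylogarithmic statistical dimension.
Our starting point is that these failures all have the same form. Let
$\tail_m(y)$ be the Euclidean distance from $y$ to the set of $m$-sparse vectors.

\begin{theorem}[Short form of Thm.~\ref{thm:tail}]
Let $\cT$ be any set of unit vectors, and $\beta>0$ a constant. With probability
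at least $0.99$, a sparse embedding $S$ with one nonzero per column and
$m=O(1+w(\cT)^2)$ rows has $\tail_m(y)\le2\norm{Sy}+\beta$ for all $y\in\cT$.
\end{theorem}

So if the solution of a sketched problem has a much larger residual than the
sketch suggests, that residual is nearly sparse. We can then find its large
entries with a heavy-hitters sketch, without a pass over $A$, and add a row that
measures it exactly. In \S\ref{sec:repair} we show that $O(s)$ rounds of such
repairs suffice. Otherwise the residuals would be nearly orthogonal and have a
short average, and their convex combinations would make the Gaussian width too
large.

Several ingredients have precedents. The division of vectors into compressible
and incompressible ones comes from random matrix theory~\cite{RV}. Li, Lin and
Woodruff~\cite{LLW} keep rows predicted to have high leverage apart from a sparse
embedding. Heavy-hitters sketches of $A$ have been used to find large entries of
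$Ax$ for vectors $x$ chosen later~\cite{BLSS,MWZ}. From van den Brand
\emph{et al.}~\cite{BLSS} we take the device of checking the reported entries
exactly, so that one sketch can answer adaptive queries.

\subsection{Basic Definitions and Notation}

We count operations on real numbers, and assume that $\nnz(A)\ge n\ge2$ and that
a row of $A$ can be read in $O(d)$ time. The notation $\tO$ hides powers of
$\log(nd)$. The letter $C$ denotes a sufficiently large absolute constant, which
may differ between statements. Unmarked norms are Euclidean, and $y_I$ is $y$
with its entries outside $I$ set to zero.

A \emph{$\theta$-solver} takes $(B,c)$ and returns a $(1+\theta)$-approximate
minimizer of $\norm{Bx-c}^2+f(x)$. We take it to be deterministic. Let
$\tau(m,\theta)$ bound its running time on instances with at most $m$ rows, and
also the time to evaluate $f$.

\begin{definition}[Sparse Embedding]
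A \emph{$\zeta$-sparse embedding} $S\in\R^{m\times n}$ has independent columns,
each with $\zeta$ entries $\pm1/\sqrt\zeta$, in a uniformly random set of
positions and with independent random signs. A \emph{sparse embedding} is the
case $\zeta=1$. For every $y$ we have $\E\norm{Sy}^2=\norm{y}^2$.
\end{definition}

\begin{fact}[See \cite{Ver}]\label{fact}
\mbox{}
\begin{enumerate}[(a)]
\item (Sudakov) If $\cT$ contains $N$ points at pairwise distance at least
$\alpha$, then $\alpha^2\ln N\le Cw(\cT)^2$.
\item (Gaussian concentration) The maximum of $N$ functions of $g$, each
$\alpha$-Lipschitz with mean at most $\mu$, has mean at most
$\mu+\alpha\sqrt{2\ln N}$.
\item (Bounded differences) If $X$ is a function of independent variables, and
changing the $i$th changes $X$ by at most $c_i$, then
$\Pr[X\le\E X-\alpha]\le\exp(-2\alpha^2/\sum_ic_i^2)$.
\end{enumerate}
\end{fact}

\section{Statistical Dimension of a Convex Regularizer}\label{sec:sd}

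For $a\ge1$, convexity of $F$ gives $L(\eta)\subset L(a\eta)\subset aL(\eta)$,
and so
\begin{equation}\label{eq:scale}
\sd_f(\eta)/a\le\sd_f(a\eta)\le a\sd_f(\eta).
\end{equation}
The next lemma relates Definition~\ref{def:sd} to familiar quantities. If
\eqref{eq:main} has a minimizer $\hat x(b')$ for each response $b'$, the
\emph{degrees of freedom}~\cite{Efr} at noise level $\sigma$ are
$\df(\sigma)\equiv\sigma^{-1}\E\ip{g}{A\hat x(b+\sigma g)}$. For
$f=\lambda\norm{\cdot}_1$ and any $A$, this is at most the expected number of
nonzero coefficients~\cite{TT}.

\begin{lemma}\label{lem:sd}
For every $\eta>0$:
\begin{enumerate}[i.]
\item $L(\eta)$ lies in the ball of radius $\sqrt\eta$, and
$\sd_f(\eta)\le\rank(A)$.
\item If $\lambda>0$ and $f-\lambda\norm{\cdot}^2$ is convex, then
$\sd_f(\eta)\le\sd_\lambda(A)$. If $f=\lambda\norm{\cdot}^2$, then also
$\sd_f(\eta)\ge\frac2\pi\sd_\lambda(A)$.
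\item If $f$ is zero on a convex set $\mathcal C$ and infinite elsewhere, then
$\sd_f(\eta)\le\E\norm{\Pi(g)}^2$, where $\Pi$ is the projection onto the closed
cone generated by $A(\mathcal C-x^*)$.
\item If $\df(\sigma)\le k$ for $\sigma^2=\eta/(2k)$, then $\sd_f(\eta)\le2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q(h)\equiv\norm{Ah}^2+\lambda\norm{h}^2$, with $\lambda=0$ except in (ii).
The function $D(h)\equiv F(x^*+h)-\Delta_*-Q(h)$ is convex with $D(0)=0$. So
$D(h)\ge D(th)/t\ge-tQ(h)$ for $t\in(0,1]$, and hence $D\ge0$. Thus $L(\eta)$
lies in the ball of radius $\sqrt\eta$ in the range of $A$, which gives (i).

For (ii), $L(\eta)$ lies in the image of the ball of radius $\sqrt\eta$ under
$U\equiv A(A^\top A+\lambda I)^{-1/2}$, with equality for ridge regression. This
image has width $\sqrt\eta\,\E\norm{U^\top g}$. Jensen's inequality, in the basis
of singular vectors, puts $\E\norm{U^\top g}$ between $\sqrt{2/\pi}\norm{U}_F$
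and $\norm{U}_F$, and $\norm{U}_F^2=\sd_\lambda(A)$.

For (iii), the supremum of $\ip{g}{y}$ over points of the cone with
$\norm{y}\le\sqrt\eta$ is $\sqrt\eta\norm{\Pi(g)}$.

For (iv), $\hat x\equiv\hat x(b+\sigma g)$ minimizes $F(x)-2\sigma\ip{g}{Ax}$. So
$F(x)\le\Delta_*+\eta$ implies $\ip{g}{Ax}\le\ip{g}{A\hat x}+\eta/(2\sigma)$.
Therefore $w(L(\eta))\le\sigma k+\eta/(2\sigma)=\sqrt{2k\eta}$.
\end{proof}

\section{Sparse Embeddings of General Sets}\label{sec:sparse}

\subsection{Failure of a single sparse sketch}

\begin{theorem}\label{thm:fail}
For $R\ge2$ and $\zeta\ge1$, there is an instance of \eqref{eq:main} with
$A=I_n$ and $s_{1/2}=O(R^2\zeta^2\log n)$ that has the following property. If $S$
is a $\zeta$-sparse embedding with $m\le(n-1)/(8R^2)$ rows, then with probability
at least $1/2$, every minimizer $x$ of $\norm{S(Ax-b)}^2+f(x)$ has
$F(x)\ge R^2\Delta_*/4$.
\end{theorem}

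\begin{proof}
Let $b=0$. Let $f(x)=1-x_1/R$ if $x_1\le R$ and $\norm{x}_1\le4(\zeta+1)R$, and
$f(x)=\infty$ otherwise. Then $\Delta_*=1-1/(4R^2)$. The bound on $s_{1/2}$
holds because the unit $\ell_1$ ball has width $O(\sqrt{\log n})$.

With $S_j$ the columns of $S$, let
$y\equiv e_1-\frac m{n-1}\sum_{j\ge2}\ip{S_1}{S_j}e_j$. Since
$\E S_jS_j^\top=I/m$, given $S_1$ the vector $Sy$ is the average of the $n-1$
independent centered vectors $S_1-m\ip{S_1}{S_j}S_j$. Hence
$\E\norm{Sy}^2\le m/(n-1)$. Two columns share $\zeta^2/m$ positions in
expectation, so $\E|\ip{S_1}{S_j}|\le\zeta/m$ and $\E\norm{y}_1\le\zeta+1$. By
Markov's inequality, with probability at least $1/2$ we have both $f(Ry)=0$ and
$\norm{S(Ry)}^2\le1/2$. A sketched minimizer then has $f(x)\le1/2$, so
$x_1\ge R/2$ and $F(x)\ge R^2/4$.
\end{proof}

\subsection{Control of the tail}

\begin{theorem}\label{thm:tail}
Let $\cT\subset\R^n$ be a nonempty subset of the ball of radius $R$, and
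$\beta\in(0,1]$. Let $S$ be a sparse embedding with
$m\ge C\beta^{-4}(1+w(\cT)^2/R^2)$ rows. With probability at least $0.99$,
\[
\tail_m(y)\le2\norm{Sy}+\beta R\qquad\text{for all }y\in\cT.
\]
\end{theorem}

\begin{proof}
Scale so that $R=1$, and let $\alpha\equiv\beta/803$. We work with the seminorm
$N(y)\equiv\norm{Sy}_1/\sqrt m$, which is at most $\norm{Sy}$ and is much better
concentrated.

\emph{Expectation.} We claim that $\E N(y)\ge\tail_m(y)/2$. Assume
$\tail_m(y)>0$. Let $a$ be the $m$th largest magnitude in $y$, and let $y'$ be
$y$ with its entries clipped to $[-a,a]$, so that
$\norm{y'}^2=ma^2+\tail_m(y)^2$. An entry of $Sy$ is distributed as
$\sum_i\delta_i\sigma_iy_i$, with independent signs $\sigma_i$ and independent
Bernoulli variables $\delta_i$ of mean $1/m$. Its expected magnitude is even and
convex in each $y_i$, so it is at least $\E|X|$, where
$X\equiv\sum_i\delta_i\sigma_iy_i'$. We have $v\equiv\E X^2=\norm{y'}^2/m\ge a^2$
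and $\E X^4\le3v^2+a^2v\le4v^2$. By H\"older's inequality,
$\E|X|\ge(\E X^2)^{3/2}/(\E X^4)^{1/2}\ge\sqrt v/2$. So
$\E N(y)\ge\norm{y'}/2$, which proves the claim.

\emph{A net.} Changing column $i$ of $S$ changes $N(y)$ by at most
$2|y_i|/\sqrt m$. By Fact~\ref{fact}(c),
$\Pr[N(y)\le\E N(y)-\alpha]\le e^{-m\alpha^2/2}$ for each $y\in\cT$. By
Fact~\ref{fact}(a), $\cT$ contains an $\alpha$-net of size
$\exp(O(w(\cT)^2/\alpha^2))$. So with probability at least $0.995$, all net
points $y^\circ$ have
\begin{equation}\label{eq:net}
\tail_m(y^\circ)\le2N(y^\circ)+2\alpha .
\end{equation}

\emph{The remainder.} Let $\mathcal D$ be the set of vectors in $\cT-\cT$ of norm
at most $\alpha$. If column $i$ of $S$ is $\sigma_ie_{h(i)}$, then
\[
\sup_{v\in\mathcal D}\norm{Sv}_1
=\max_{u\in\{\pm1\}^m}\ \sup_{v\in\mathcal D}\sum_i\sigma_iu_{h(i)}v_i .
\]
Condition on $h$. By Jensen's inequality, the expectation does not decrease if
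$\sigma_i$ is replaced by $\sqrt{\pi/2}\,g_i$. For each $u$, the function
$\sup_{v\in\mathcal D}\sum_ig_iu_{h(i)}v_i$ is $\alpha$-Lipschitz in $g$, with
mean $w(\mathcal D)\le2w(\cT)$. Fact~\ref{fact}(b) gives
\[
\E\sup_{v\in\mathcal D}N(v)
\le\sqrt{\pi/2}\,\big(2w(\cT)/\sqrt m+\alpha\sqrt{2\ln2}\big)\le2\alpha .
\]
So with probability at least $0.995$, $N\le400\alpha$ on $\mathcal D$.

For $y\in\cT$, take a net point $y^\circ$ within distance $\alpha$. Since
$\tail_m$ is $1$-Lipschitz, \eqref{eq:net} gives
$\tail_m(y)\le2N(y^\circ)+3\alpha\le2N(y)+803\alpha$.
\end{proof}

\section{Repairing a Sketch}\label{sec:repair}

Fix $\delta\equiv1/32$ and $K\equiv1+8/\delta=257$. For an integer $k\ge1$, let
\[
m\equiv C_1k,\qquad q\equiv4m/\delta^2,\qquad T\equiv C_2m,
\]
where $C_1$ and $C_2\ge16$ are sufficiently large integer constants.

\subsection{Finding large entries}

We need a notion of the large entries of a vector that does not depend on how
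they were found.

\begin{definition}[Head]
Order the entries of $y\ne0$ by decreasing magnitude as $y_{(1)},y_{(2)},\dots$,
breaking ties by index. Let $j$ be the largest index with
\begin{equation}\label{eq:head}
q\,y_{(j)}^2\ge\textstyle\sum_{l\le j}y_{(l)}^2 .
\end{equation}
The vector $\head(y)$ keeps the first $j$ of these entries and is zero elsewhere.
Let $\head(0)\equiv0$.
\end{definition}

\begin{lemma}\label{lem:head}
The vector $u\equiv\head(y)$ has at most $q$ nonzeros, and $\head(y_I)=u$ for
every $I$ containing its support. If $\tail_m(y)\le\delta\norm{y}/2$, then
$\norm{u}^2\ge\norm{y}^2/2$ and $\norm{y-u}\le\delta\norm{u}$, and each nonzero
entry of $u$ has square at least $\norm{y}^2/(2q)$.
\end{lemma}

\begin{proof}
Let $y\ne0$. The left side of \eqref{eq:head} is nonincreasing in $j$ and the
right side is nondecreasing, so \eqref{eq:head} holds on an initial segment of
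indices. It implies $j\le q$. In $y_I$ the first $j$ entries are unchanged and
the next is no larger than before, so \eqref{eq:head} still fails at $j+1$.

Each entry outside the head has square less than $\norm{y}^2/q$. Under the
hypothesis on the tail,
$\norm{y-u}^2\le\tail_m(y)^2+m\norm{y}^2/q\le\delta^2\norm{y}^2/2$. The remaining
claims follow from this and \eqref{eq:head}.
\end{proof}

The next lemma is a standard combination of CountSketch~\cite{CCF} with bit
testing~\cite{CM}. We include the short proof.

\begin{lemma}\label{lem:hh}
There is a random matrix $H$ with $O(q\log^2n\log(qT))$ rows and
$O(\log n\log(qT))$ nonzeros per column, with the following property. For each
fixed $y$, a list of indices can be computed from $Hy$ in time linear in its
length. With probability at least $1-1/(200T)$, the list contains every $i$ with
$y_i^2\ge\norm{y}^2/(2q)>0$.
\end{lemma}

\begin{proof}
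Write indices with $\ell=\lceil\log_2n\rceil$ bits. Hash them to $32q\ell$
buckets and give them random signs. For each bucket, bit position and bit value,
record the signed sum of the entries in that bucket whose index has that bit.
Decode one index per bucket, by choosing at each position the bit whose sum has
larger magnitude.

For $i$ as in the statement, the other entries contribute to each of the $2\ell$
sums of its bucket a term with second moment at most $y_i^2/(16\ell)$. By
Chebyshev's inequality, with probability at least $1/2$ all these terms have
magnitude less than $|y_i|/2$, and then $i$ is decoded. There are at most $2q$
such $i$, so $O(\log(qT))$ independent repetitions suffice.
\end{proof}

\subsection{The procedure}

The procedure is given an anchor $z\in\R^n$, which will be either $b$ or the
current fit. Let
\[
y(x)\equiv Ax-z,\qquad r\equiv z-b,\qquad
G(x)\equiv f(x)+\norm{r}^2+2\ip{r}{y(x)} .
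\]
Then $G$ is convex and $F(x)=G(x)+\norm{y(x)}^2$. For an orthogonal projection
$P$ with $Pr=r$, define the \emph{model}
\begin{equation}\label{eq:model}
\begin{split}
M_P(x)&\equiv\norm{P(Ax-b)}^2+\norm{S(Ax-z)}^2+f(x)\\
&=G(x)+\norm{Py(x)}^2+\norm{Sy(x)}^2 .
\end{split}
\end{equation}
The first line shows that this is a regression problem with regularizer $f$ and
$m+\rank(P)$ rows.

\medskip\noindent
\textbf{Procedure} $\Repair(z,k,\theta)$. Draw a sparse embedding $S$ with $m$
rows. Let $P_0$ project onto the span of $r$, and let $I_0\equiv\emptyset$. For
$t=1,\dots,T$:
\begin{enumerate}
\item Let $x_t$ be the output of the $\theta$-solver for $M_{P_{t-1}}$. Add $x_t$
to the output list.
\item Let $u_t\equiv\head(y(x_t))$. Stop if $u_t=0$.
\item Let $\Lambda_t\equiv\sum_{j\le t}1/\norm{u_j}$ and
$\bar x_t\equiv\Lambda_t^{-1}\sum_{j\le t}x_j/\norm{u_j}$. Add $\bar x_t$ to the
output list. Define, without computing them,
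\[
v_t\equiv y(x_t)/\norm{u_t},\qquad
V_t\equiv\textstyle\sum_{j\le t}v_j=\Lambda_t\,y(\bar x_t).
\]
\item Let $I_t\equiv I_{t-1}\cup\{i:|V_t(i)|\ge1\}$. Stop if $|I_t|>10m$.
\item Let $P_t$ project onto the span of $r$, the vectors $u_1,\dots,u_t$, and
the $e_i$ with $i\in I_t$.
\end{enumerate}

Call this the \emph{ideal run}. Steps 2 and 4 would each cost a pass over $A$.
The \emph{actual run} instead draws one matrix $H$ from Lemma~\ref{lem:hh}, and
computes $HA$ and $Hz$ once. In Step 2 it obtains a list of indices from
$Hy(x_t)=(HA)x_t-Hz$, computes the listed entries exactly from the rows of $A$,
and treats all other entries as zero. It does the same for $V_t$ in Step 4.

\begin{lemma}\label{lem:cost}
The actual run takes $\tO(\nnz(A)+k^2(d+k))$ time, and makes $O(k)$ solver calls
on instances with $O(k)$ rows.
\end{lemma}

\begin{proof}
Computing $SA$, $HA$, $Sz$, $Hz$ and $r^\top[A\ b]$ takes $\tO(\nnz(A)+kd)$ time.
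Steps 2 to 4 take $\tO(kd)$ time per round. In total, $O(k)$ vectors are added to
the span in Step 5, each with at most $q=O(k)$ nonzeros. We add them in a fixed
order, and omit any that depends linearly on the earlier ones. We maintain the
Cholesky factor of their Gram matrix, and the matrix $Q^\top[A\ b]$, where $Q$ is
the Gram--Schmidt basis of the span; $Q$ itself is not formed. Each addition
costs $O(k(d+k))$. Since $\norm{P_t(Ax-b)}=\norm{Q^\top(Ax-b)}$, this supplies
the input for the solver.
\end{proof}

\subsection{The number of repairs}

In the next theorem, $\cY$ and $\nu$ appear only in the analysis. The procedure
does not know them.

\begin{theorem}\label{thm:repair}
Fix a function $\nu:\R^d\to(0,\infty)$, a convex set $\cY\subset\R^n$, and
$y^\circ\in\cY$ with $\norm{y^\circ}\le1$. Suppose that
$\cY_K\equiv\{y\in\cY:\norm{y}\le K\}$ has $w(\cY_K)^2\le k$. Call round $t$
\emph{valid} if $\tilde y_t\equiv y(x_t)/\nu(x_t)$ satisfies
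\[
\tilde y_t\in\cY,\qquad\norm{S\tilde y_t}\le1,\qquad
\norm{P_{t-1}\tilde y_t}\le1 .
\]
With probability at least $0.98$, the actual run of $\Repair(z,k,\theta)$ has the
following property. If $\norm{Sy^\circ}\le1$ and all its rounds are valid, then
its output list contains a convex combination $x=\sum_j\lambda_jx_j$ with
\begin{equation}\label{eq:short}
\norm{y(x)}\le K\textstyle\sum_j\lambda_j\nu(x_j).
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:tail} to $\cY_K$, with $R=K$ and $\beta=1/K$. With
probability at least $0.99$, $\tail_m(y)\le2\norm{Sy}+1$ on $\cY_K$. Fix such an
$S$, and assume $\norm{Sy^\circ}\le1$. We claim that
\begin{equation}\label{eq:compress}
y\in\cY,\quad\norm{Sy}\le1,\quad\norm{y}>K
\qquad\Longrightarrow\qquad\tail_m(y)\le\delta\norm{y}/2 .
\end{equation}
Indeed, choose $a\in(0,1)$ so that $y'\equiv(1-a)y^\circ+ay$ has norm $K$. Then
$\norm{Sy'}\le1$, so $\tail_m(y')\le3$ and $\tail_m(ay)\le4$, while
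$\norm{ay}\ge K-1=8/\delta$.

Call a listed point \emph{short} if it satisfies \eqref{eq:short}, with the
coefficients used to define it. Let
\[
a_t\equiv\nu(x_t)/\norm{u_t},\qquad W_t\equiv\textstyle\sum_{j\le t}a_j,
\]
so that $v_t=a_t\tilde y_t$. Then $x_t$ is short when $\norm{\tilde y_t}\le K$,
and $\bar x_t$ is short when $\norm{V_t}\le KW_t$. Follow the ideal run, and
\emph{interrupt} it as soon as it lists a short point, or lists $x_t$ in an
invalid round. We first derive bounds that hold until the interruption, then show
that an interruption occurs, and finally compare with the actual run.

\emph{The vectors $v_t$ are nearly orthonormal.} Suppose Step 2 of round $t$ is
reached. By \eqref{eq:compress}, Lemma~\ref{lem:head} applies to $y(x_t)$. So
$u_t\ne0$, and with $\hat u_t\equiv u_t/\norm{u_t}$,
\[
\norm{v_t-\hat u_t}\le\delta,\qquad\norm{v_t}_\infty\le1,\qquad
\norm{P_{t-1}v_t}\le a_t\le\sqrt2/K\le\delta .
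\]
Hence $\norm{P_{t-1}\hat u_t}\le2\delta$. Let $p_t$ be the unit vector in the
direction of $(I-P_{t-1})\hat u_t$. Then $\norm{p_t-\hat u_t}\le4\delta$, so
\begin{equation}\label{eq:orth}
\norm{v_t-p_t}\le5\delta .
\end{equation}
The $p_t$ are orthonormal, since $p_t$ lies in the range of $P_t$ and is
orthogonal to the range of $P_{t-1}$.

\emph{Their sum is small.} Suppose Step 4 of round $t$ is reached, so that
$W_t<\norm{V_t}/K$. The vector $V_t/W_t$ is a convex combination of the
$\tilde y_j$, so \eqref{eq:compress} gives $\tail_m(V_t)\le\delta\norm{V_t}/2$.
Write $V_t=V'+V''$, where $V''\equiv\sum_{j\le t}(v_j)_{I_{j-1}}$. The range of
$P_{j-1}$ contains $e_i$ for $i\in I_{j-1}$, so
$\norm{V''}\le\sum_j\norm{P_{j-1}v_j}\le W_t$. If $i\notin I_t$, then
$|V'(i)|=|V_t(i)|<1$. If $i$ entered in round $j$, then $V'(i)=V_j(i)$, whose
magnitude is between $1$ and $2$. Bounding the $m$ largest entries of $V_t$
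separately from the others,
\[
\norm{V_t}\le2\sqrt m+\norm{V''}+\tail_m(V_t)
\le2\sqrt m+(1/K+\delta/2)\norm{V_t}.
\]
It follows that
\begin{equation}\label{eq:sum}
\norm{V_t}\le3\sqrt m,\qquad W_t\le3\sqrt m/K,\qquad
|I_t|\le\norm{V'}^2\le10m .
\end{equation}
In particular, neither stopping rule applies before an interruption.

\emph{An interruption occurs.} Suppose all $T$ rounds are completed. For
uniformly random $\xi\in\{\pm1\}^T$, \eqref{eq:orth} gives
$\E\norm{\sum_t\xi_t(v_t-p_t)}^2\le25\delta^2T$. So at least half of all $\xi$
have $\norm{\sum_t\xi_t(v_t-p_t)}\le\sqrt T/4$. A Hamming ball of radius $T/4$
contains at most a fraction $e^{-T/8}$ of the cube. We can therefore choose
greedily at least $e^{T/8}/2\ge e^{T/16}$ such vectors $\xi$, at pairwise
Euclidean distance at least $\sqrt T$. The corresponding vectors
\[
Y(\xi)\equiv\frac1{\sqrt T}\sum_t(1+\xi_t)v_t
=\frac1{\sqrt T}\Big(V_T+\sum_t\xi_tv_t\Big)
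\]
have pairwise distance at least $1/2$. By \eqref{eq:sum} and $T\ge16m$, they have
norm at most $2$. Moreover $Y(\xi)$ is a nonnegative combination of the
$\tilde y_t$, with total weight $\rho(\xi)\le2W_T/\sqrt T\le1/8$. So the points
$Y(\xi)+(1-\rho(\xi))y^\circ$ lie in $\cY$, have norm at most $3$, and have
pairwise distance at least $1/4$. Fact~\ref{fact}(a) gives
$T=O(w(\cY_K)^2)=O(k)$, with an absolute implied constant. This is false for
large $C_2$.

\emph{The actual run.} Given $S$, the ideal run is determined, and does not
depend on $H$. Before the interruption it examines at most $2T$ vectors in Steps
2 and 4. For each such vector $y$, the entries it needs have square at least
$\norm{y}^2/(2q)$. In Step 2 this holds by Lemma~\ref{lem:head}, and in Step 4 by
\eqref{eq:sum} and $9m\le2q$. With probability at least $0.99$, the lists of
Lemma~\ref{lem:hh} for these fixed vectors contain all the needed entries. Extra
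listed entries do not change $u_t$, by Lemma~\ref{lem:head}, and do not change
$I_t$. By induction, the two runs agree up to and including the interruption. So
the actual run has an invalid round or lists a short point.
\end{proof}

\section{General Regularization: Regression}\label{sec:reg}

To choose among the $O(k)$ points listed by \Repair, we use a fresh Gaussian
matrix $\Gamma$ with $O(\log T)$ rows. By the Johnson--Lindenstrauss lemma, with
a suitable scaling and with probability at least $0.99$,
\begin{equation}\label{eq:jl}
\norm{y(x)}^2\le\norm{\Gamma y(x)}^2\le3\norm{y(x)}^2
\qquad\text{for all listed }x.
\end{equation}
Computing $\Gamma A$, $\Gamma z$ and these estimates is within the time bound of
Lemma~\ref{lem:cost}.

\subsection{A constant-factor solution}

\begin{lemma}\label{lem:const}
Let $k\ge C\sd_f(\Delta_*)$ and $\theta\le1$. Run $\Repair(b,k,\theta)$, and let
$x$ be the listed point minimizing $\norm{\Gamma y(x)}^2+f(x)$. With probability
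at least $0.8$, $F(x)\le C_3\Delta_*$, where $C_3\equiv75(K^2+1)$.
\end{lemma}

\begin{proof}
Here $r=0$ and $G=f$. Let $\nu$ be the constant $5\sqrt{\Delta_*}$, let
$\cY\equiv\{y(x)/\nu:f(x)\le\nu^2\}$, and let $y^\circ\equiv y(x^*)/\nu$. Each
point of $\cY_K$ comes from an $x$ with $F(x)\le25(K^2+1)\Delta_*$. So $\cY_K$
lies in a translate of $25(K^2+1)L(\Delta_*)/\nu$, and $w(\cY_K)^2\le k$.

With probability at least $0.9$, $\norm{Sy(x^*)}^2\le10\norm{y(x^*)}^2$. Then
$\norm{Sy^\circ}\le1$, and $M_P(x^*)\le11\Delta_*$ for every $P$. So
$M_{P_{t-1}}(x_t)\le\nu^2$ and every round is valid. By Theorem~\ref{thm:repair}
and convexity of $f$, some listed point has $\norm{y(x)}\le K\nu$ and
$f(x)\le\nu^2$. The claim follows from \eqref{eq:jl}. The total failure
probability is at most $0.13$.
\end{proof}

\subsection{Refinement}

Now fix $x_0$ with $F(x_0)<\infty$. Let $\eta\equiv F(x_0)-\Delta_*$, and use the
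anchor $z=Ax_0$. The function $\gamma(x)\equiv F(x_0)-G(x)$ is concave, with
$\gamma(x_0)=0$ and $F(x_0)-F(x)=\gamma(x)-\norm{y(x)}^2$. So for $a\in[0,1]$ and
$f(x)<\infty$,
\begin{equation}\label{eq:step}
F(x_0)-F(x_0+a(x-x_0))\ge a\gamma(x)-a^2\norm{y(x)}^2 .
\end{equation}
Say that a run \emph{predicts a gain of $\mu$} if
$M_{P_{t-1}}(x_t)\le F(x_0)-\mu$ in every round. The next two lemmas show that an
available gain is predicted, and that a constant fraction of a predicted gain can
be realized.

\begin{lemma}\label{lem:predict}
If $\theta F(x_0)\le\eta/40$, then for any $k$, with probability at least $0.9$,
$\Repair(Ax_0,k,\theta)$ predicts a gain of $\eta/16$.
\end{lemma}

\begin{proof}
Let $y^*\equiv y(x^*)$, so that $\gamma(x^*)=\eta+\norm{y^*}^2$. With probability
at least $0.9$, $\norm{Sy^*}^2\le10\norm{y^*}^2$. Then for
$x'\equiv x_0+(x^*-x_0)/11$ and every $P$, \eqref{eq:model} gives
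\[
M_P(x')\le F(x_0)-\frac{\eta+\norm{y^*}^2}{11}+\frac{11\norm{y^*}^2}{121}
=F(x_0)-\frac\eta{11}.
\]
The solver loses at most $\theta F(x_0)\le\eta/40$, and $1/11-1/40>1/16$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $\mu>0$ with $\mu\ge\eta/16$, and let $k\ge C\sd_f(\mu)$. With probability at
least $0.98$ the following holds. If $\Repair(Ax_0,k,\theta)$ predicts a gain of
$\mu$, then it lists a point $x$ with
\[
\gamma(x)\ge\mu\qquad\text{and}\qquad\norm{y(x)}\le K\gamma(x)/\sqrt\mu .
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:repair} with
\[
\cY\equiv\{y(x)/\sqrt\mu:\gamma(x)\ge0\},\qquad y^\circ\equiv0,\qquad
\nu(x)\equiv\max\{\gamma(x),\mu\}/\sqrt\mu .
\]
Each point of $\cY_K$ comes from an $x$ with
$F(x)\le F(x_0)+K^2\mu\le\Delta_*+(16+K^2)\mu$. So $\cY_K$ lies in a translate of
$(16+K^2)L(\mu)/\sqrt\mu$, and $w(\cY_K)^2\le k$.

Suppose a gain of $\mu$ is predicted. By \eqref{eq:model}, every round has
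\[
\gamma(x_t)\ge\mu+\norm{Sy(x_t)}^2+\norm{P_{t-1}y(x_t)}^2 .
\]
Both norms are thus at most
$\sqrt{\gamma(x_t)}\le\gamma(x_t)/\sqrt\mu=\nu(x_t)$. Also
$y(x_t)/\nu(x_t)$ is the point $y(x_t)/\sqrt\mu\in\cY$ multiplied by
$\mu/\gamma(x_t)\le1$, so it lies in $\cY$. All rounds are therefore valid. The
point $x$ given by Theorem~\ref{thm:repair} has
$\gamma(x)\ge\sum_j\lambda_j\gamma(x_j)\ge\mu$ by concavity, and
\eqref{eq:short} gives the bound on $\norm{y(x)}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1/2]$ and $s\ge s_\eps$. There is an algorithm that with
probability at least $0.99$ returns $\tilde x$ with
$F(\tilde x)\le(1+\eps)\Delta_*$, in time
\[
\Big(\tO(\nnz(A)+ds^2)+O(s)\,\tau\big(O(s),\eps/C\big)\Big)\log(1/\eps).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sd}(i) we may assume $s\le d$. Let $k\equiv\lceil Cs\rceil$ and
$\theta\equiv\eps/(40C_3)$. Apply Lemma~\ref{lem:const} four times, and let $x_0$
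be the best result. With probability at least $0.995$, $F(x_0)\le C_3\Delta_*$.

A \emph{phase} runs $\Repair(Ax_0,k,\theta)$ with fresh randomness, and chooses a
listed $x$ and $a\in[0,1]$ to maximize $a\gamma(x)-a^2\norm{\Gamma y(x)}^2$. It
replaces $x_0$ by $x_0+a(x-x_0)$ if this decreases $F$, which is checked exactly.

Consider a phase that starts with $\eta>\eps\Delta_*$, and let
$\mu\equiv\eta/16$. Then $\theta F(x_0)\le\eta/40$, and $\sd_f(\mu)\le16C_3s$ by
\eqref{eq:scale}. With probability at least $0.8$, the conclusions of
Lemmas~\ref{lem:predict} and~\ref{lem:realize} and \eqref{eq:jl} all hold. For
the point $x$ of Lemma~\ref{lem:realize} and $a=\mu/(6K^2\gamma(x))\le1$,
\[
a\gamma(x)-a^2\norm{\Gamma y(x)}^2
\ge\frac\mu{6K^2}-\frac\mu{12K^2}=\frac\eta{192K^2}.
\]
By \eqref{eq:jl} and \eqref{eq:step}, the chosen step decreases $F$ by at least
this much.

So $\eta$ never increases, and while it exceeds $\eps\Delta_*$, each phase
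multiplies it by at most $1-1/(192K^2)$ with conditional probability at least
$0.8$. By a Chernoff bound, $O(\log(1/\eps))$ phases give $\eta\le\eps\Delta_*$
with probability at least $0.995$. Lemma~\ref{lem:cost} gives the running time.
\end{proof}

\begin{remark}
If a starting point with $F(x_0)=O(\Delta_*)$ is supplied, the proof uses
$\sd_f(\eta)$ only for $\eps\Delta_*\le\eta\le F(x_0)-\Delta_*$. Also, the
constant-factor stage sees $A$ only through sketches that do not depend on $f$,
and through $\tO(s^2)$ of its rows.
\end{remark}

We record two cases in which $s$ does not depend on $\eps$.

\begin{corollary}\label{cor:lasso}
For every $\eps$, Theorem~\ref{thm:main} applies with the following values of $s$.
\begin{enumerate}[i.]
\item $s=1+\sd_\lambda(A)$, if $f$ is $\lambda\norm{x}^2$ plus any nonnegative
convex function. Examples are the elastic net and ridge regression under
arbitrary convex constraints.
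\item $s=1+8k\ln(2d)\max_j\norm{Ae_j}^2/\phi^2$, for least squares subject to
$\norm{x}_1\le R$, if $x^*$ is $k$-sparse with $\norm{x^*}_1=R$. Here
$\phi\equiv\min\{\norm{Ah}:\norm{h}=1,\ \norm{h}_1\le2\sqrt k\}$ is assumed
positive.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Lemma~\ref{lem:sd}(ii). For (ii), let $J$ be the support of $x^*$. If
$x^*+h$ is feasible, then $\norm{h}_1\le2\norm{h_J}_1\le2\sqrt k\norm{h}$, and so
$\norm{h}_1\le2\sqrt k\norm{Ah}/\phi$. By Lemma~\ref{lem:sd}(i),
$w(L(\eta))\le2\sqrt{k\eta}\,\E\norm{A^\top g}_\infty/\phi$. Finally,
$\E\norm{A^\top g}_\infty\le\sqrt{2\ln(2d)}\max_j\norm{Ae_j}$ by
Fact~\ref{fact}(b).
\end{proof}

\section{Unknown statistical dimension}\label{sec:unknown}

The value $s_\eps$ depends on the solution, and we do not estimate it in advance.
Instead we double a guess, as Lacotte and Pilanci~\cite{LP} do for ridge
regression. The model values supply a stopping test.

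\begin{theorem}
There is an algorithm, given no bound on $s=s_\eps$, that with probability at
least $0.9$ returns $\tilde x$ with $F(\tilde x)\le(1+\eps)\Delta_*$ within time
\[
\Big(\tO(\nnz(A)+ds^2)+O(s)\,\tau\big(O(s),\eps/C\big)\Big)\log(s/\eps).
\]
\end{theorem}

\begin{proof}
Let $\eps'\equiv\eps/(200K^2)$. By \eqref{eq:scale}, $s\le s_{\eps'}=O(s)$. In
stage $j=0,1,\dots$, run the algorithm of Theorem~\ref{thm:main} with accuracy
$\eps'$ and guess $2^j$, obtaining $x_0$. Let $\mu\equiv\eps F(x_0)/32$. Run
$\Repair(Ax_0,\lceil C2^j\rceil,\eps/80)$ independently $\lceil C(j+1)\rceil$
times. Return $x_0$ if fewer than half of these runs predict a gain of $\mu$.

Suppose $F(x_0)>(1+\eps)\Delta_*$. Then $\eta\ge\eps F(x_0)/2=16\mu$. By
Lemma~\ref{lem:predict}, which holds for any guess, each run predicts a gain of
$\mu$ with probability at least $0.9$. So such an $x_0$ is returned in stage $j$
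with probability at most $0.01\cdot2^{-j}$.

Now consider the first stage with $2^j\ge s_{\eps'}$. With probability at least
$0.99$, $\eta\le\eps'\Delta_*$. Then $\mu\ge\eta/16$, and $\sd_f(\mu)\le32s$ by
\eqref{eq:scale}, so Lemma~\ref{lem:realize} applies. A point as in that lemma,
with $a=\mu/(2K^2\gamma(x))$ in \eqref{eq:step}, would decrease $F$ by at least
$\mu/(4K^2)>\eps'\Delta_*$, which is impossible. Thus each run predicts a gain of
$\mu$ with probability at most $0.02$, and $x_0$ is returned with probability at
least $0.99$.

The total failure probability is at most $0.04$. The terms of the running time
that depend on the guess grow geometrically. There are $O(\log(2d))$ stages, and
this factor on $\nnz(A)$ is absorbed by $\tO$.
\end{proof}

\end{document}
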